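# Optimal Bounds on Fermi Edge Exponents for Arbitrary Quantum Impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causality and positivity are used to bound the dimension of the boundary condition changing operator that controls the Fermi edge singularity, without solving the impurity problem. In a Fermi liquid with $N$ Majorana channels, the lowest such operator between any two boundary conditions has dimension $x\le N/16$, and the most singular threshold involving one conduction fermion has dimension at most $1/2+(1-8/N)x$. In a Luttinger liquid the back scattering contribution is at most $\sum_a(1-\mathcal T_a)/16$, where the $\mathcal T_a$ are the conductances relative to the clean wire. This includes the unsolved finite reflectance critical points of Kane and Fisher. These three bounds are attained, and the first is also proved directly for the finite size energy of a lattice model with an arbitrary interacting impurity.

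## I. Introduction

Creating a core hole in a metal suddenly changes the local Hamiltonian of the conduction electrons, and the response is a power law [1]. Affleck and Ludwig [2] identified the core hole operator $b$ with an operator changing one conformal boundary condition, $A$, into another, $B$ [3]. They showed that its dimension is an energy on a strip of width $l$:

$$x=\frac{l}{\pi}\left(E_{AB}-E^0_{AA}\right).\tag{1.1}$$

The core hole Green's function decays as $t^{-2x_b}$. If the hole is created together with a conduction fermion, the dimension $x_{b\psi}$ of the pair gives an edge singularity $(E-E_0)^{-\alpha}$ with $\alpha=1-2x_{b\psi}$.

Equation (1.1) determines an exponent only when the boundary conditions have been solved. Reference [2] treats phase shifts, the multichannel Kondo fixed points and the perfectly reflecting barrier in a Luttinger liquid. The value $1/16$ for that barrier was also obtained in Ref. [4] and later confirmed by an exact solution at $g=1/2$ [5]. For Fermi liquid fixed points, Hopfield's rule and its generalizations express the exponents through displaced charges [6]. The finite reflectance critical points of Kane and Fisher [7] are understood only perturbatively or at special couplings [8].

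Recent general results are of a different kind. Crossing symmetry bounds the gap on a boundary in terms of $x$ and the boundary entropies [9]. When $B$ is a small symmetry rotation of an interface $A$, the curvature of $x$ is fixed by the conductance [10]. We know of no earlier upper bound on $x$ itself that holds for all interacting impurities. We derive such bounds here.

Consider first a Fermi liquid with $N$ Majorana channels, that is, $N/2$ complex channels counting spin. For any $A$ and $B$, both of which may be non-Fermi liquid, the lowest boundary condition changing operator obeys

$$0\le x\le \frac N{16}.\tag{1.2}$$

The lowest operator in its product with a conduction fermion obeys

$$x_{b\psi}\le\frac12+\left(1-\frac8N\right)x.\tag{1.3}$$

For a Luttinger liquid of $M$ bosons, and again for any $A$ and $B$,

$$x\le \frac M{16}+R_\Lambda^2,\tag{1.4}$$

where $R_\Lambda$ depends only on the bulk and accounts for forward scattering. For a cosine barrier, at any of its fixed points, the back scattering part obeys

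$$0\le x_{\rm back}\le\frac1{16}\sum_{a=1}^M(1-\mathcal T_a).\tag{1.5}$$

As in Ref. [2], we take the low energy limit to be a unitary boundary conformal field theory with a discrete spectrum on the strip. Section V does not use this assumption.

We now give the general argument. Set the velocity to one and $l=\pi$, so that $H=L_0-c/24$. Put $B$ at $r=0$ and $A$ at $r=\pi$. Let $|O\rangle$ be a normalized state of dimension $x$. Let $\chi(u)$, with $u=t+r$, be a Hermitian left-moving field, either a Majorana fermion $\psi_j$ or a current $J_a$. Inserting a complete set of states gives

$$\langle O|\chi(u)\chi(0)|O\rangle=\int e^{-iEu}\,d\mu(E),\tag{1.6}$$

where $\mu$ is a positive measure on the excitation energies measured from $|O\rangle$.

The key observation is that the canonical relations

$$\{\psi_j(u),\psi_j(0)\}=2\pi\delta(u),\qquad [J_a(u),J_a(0)]=2\pi i\,\delta'(u)\tag{1.7}$$

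hold for $|u|<2\pi$, *whatever the two boundary conditions are*. Equal time quantization gives only $|u|<\pi$. However, a left-mover is constant along its light ray. For $0<u<2\pi$ and small $\eta$, the rays labelled $0$ and $u$ pass through the points $(t,r)=(-\eta,\eta)$ and $(u-\pi+\eta,\pi-\eta)$. These are spacelike separated, so the fields commute or anticommute.

The same conclusion follows from the equal time relations and conformal invariance alone. The group generated by $L_0$ and $L_{\pm1}$ acts on $u$ by Möbius transformations of a circle of length $2\pi$. It carries any pair of points with separation in $(0,2\pi)$ into any other such pair.

In each application Eq. (1.7) will give an even measure $\nu$, positive except possibly for an atom at $E=0$, such that

$$\int e^{-iEu}\,d\nu(E)=2\pi\delta(u),\qquad |u|<2\pi.\tag{1.8}$$

We call such a measure admissible. Unit masses at the integers are one example, and unit masses at the half-integers are another. For every admissible measure,

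$$\int f\,d\nu=\int f\,dE\tag{1.9}$$

whenever $f$ is entire, of exponential type at most $2\pi$, and $O(E^{-2})$ on the real axis.

For rapidly decreasing $f$ of smaller type, Eq. (1.9) is Eq. (1.8) together with the Paley–Wiener theorem. Applying it to translates of one non-negative $f$ shows that $\nu$ has bounded mass on unit intervals. The general case then follows by dominated convergence from $f(\lambda E)h(\eta E)$, with $\eta\to0$ and then $\lambda\uparrow1$. Here $h$ is rapidly decreasing and band limited, with $h(0)=1$.

For $\omega>0$ define $m(\omega)=\int\omega\,d\nu/(E^2+\omega^2)$. Apply Eq. (1.9) to

$$\frac{\omega}{E^2+\omega^2}\left[1-\frac{\cos^2\pi E}{\cosh^2\pi\omega}\right]\qquad\text{and}\qquad\frac{\omega}{E^2+\omega^2}\left[1+\frac{\sin^2\pi E}{\sinh^2\pi\omega}\right].$$

The brackets cancel the poles at $E=\pm i\omega$. The Lebesgue integrals equal the sums over half-integers and over integers respectively, which are $\pi\tanh\pi\omega$ and $\pi\coth\pi\omega$. Hence

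$$\begin{aligned}m(\omega)&=\pi\tanh\pi\omega+\frac{1}{\cosh^2\pi\omega}\int\frac{\omega\cos^2\pi E}{E^2+\omega^2}\,d\nu\\&=\pi\coth\pi\omega-\frac{1}{\sinh^2\pi\omega}\int\frac{\omega\sin^2\pi E}{E^2+\omega^2}\,d\nu.\end{aligned}\tag{1.10}$$

Define $\rho(\omega)$ and the number $y$ by

$$m=\pi\left[(1-\rho)\tanh\pi\omega+\rho\coth\pi\omega\right],\qquad y=\int_0^\infty\frac{\omega\,\rho(\omega)}{\sinh2\pi\omega}\,d\omega.\tag{1.11}$$

By Eq. (1.10), $\rho$ is bounded, and $0\le\rho\le1$ if $\nu$ is positive. Since $\int_0^\infty\omega\,d\omega/\sinh2\pi\omega=1/16$, we obtain two sum rules:

$$y=\int w_+(E)\cos^2\pi E\;d\nu,\qquad \frac1{16}-y=\int_{E\ne0} w_-(E)\sin^2\pi E\;d\nu.\tag{1.12}$$

The weights are strictly positive:

$$w_+=\frac1{2\pi}\int_0^\infty\frac{\omega^2\,d\omega}{(E^2+\omega^2)\cosh^2\pi\omega},\qquad w_-=\frac1{2\pi}\int_0^\infty\frac{\omega^2\,d\omega}{(E^2+\omega^2)\sinh^2\pi\omega}.$$

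Thus $y\le1/16$ always, and $y\ge0$ if $\nu$ is positive.

The number $y$ also governs the short time behaviour. Let $G(\tau)=\frac12\int e^{-|E|\tau}d\nu$. Then $m=2\int_0^\infty G\sin\omega\tau\,d\tau$, in the Abel sense if there is an atom at zero. Inverting this transform gives

$$G(\tau)=\frac1{2\sinh(\tau/2)}+2\int_0^\infty\frac{\rho(\omega)\sin\omega\tau}{\sinh2\pi\omega}\,d\omega=\frac1\tau+\left(2y-\frac1{24}\right)\tau+O(\tau^3).\tag{1.13}$$

The expansion may be differentiated term by term. Comparison with the operator product expansion will relate $y$ to $x$.

Band limited test functions of this kind go back to Beurling and Selberg [11], and have been used in the modular bootstrap [12]. For linear boundary interactions, Eq. (1.11) corresponds to the scattering formula for the Casimir force between passive mirrors, whose extreme values are known [13]. Equation (1.7) is what removes the restriction to linear scattering.

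Section II derives Eqs. (1.2) and (1.3). Section III derives Eqs. (1.4) and (1.5) and applies the latter to the finite reflectance critical points. Section IV discusses Kondo impurities. Section V proves the lattice form of Eq. (1.2).

## II. Arbitrary impurities in a Fermi liquid

Let $\mu_j$ be the measure (1.6) for $\psi_j$, and put $d\nu_j(E)=d\mu_j(E)+d\mu_j(-E)$. This measure is positive, and Eq. (1.7) makes it admissible.

The stress tensor is a sum of $N$ terms, each appearing in the operator product of one fermion with itself. On the strip, at imaginary time separation $\tau$, this gives

$$\int e^{-E\tau}d\mu_j=\frac1\tau+2\left(x_j-\frac1{48}\right)\tau+o(\tau),\qquad \sum_jx_j=x.\tag{2.1}$$

Here $x_j-1/48$ is the expectation value of the $j$th term. The left side equals $G(\tau)+2\int_{E<0}\sinh(|E|\tau)\,d\mu_j$. Comparing with Eq. (1.13), we find an exact formula for the dimension of any boundary condition changing operator:

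$$x_j=y_j+\int_{E<0}|E|\,d\mu_j(E).\tag{2.2}$$

The last term vanishes in the ground state. Therefore $0\le x_j\le1/16$, which proves Eq. (1.2).

A selection rule may force $b$ to create an excited state, and Eq. (2.2) then gives the correction. In particular, every operator of dimension above $N/16$ has a lower operator in its product with a single fermion. In the rest of this section $|O\rangle$ is a ground state.

Equation (1.12) identifies the case of equality. We have $x=N/16$ precisely when every $\nu_j$ is supported on the integers, that is, when $\psi_j(u+2\pi)|O\rangle=\psi_j(u)|O\rangle$. If $A$ is the free boundary condition, the field leaving $B$ is $-\psi_j(u+2\pi)$. Equality therefore means elastic scattering with phase shift $\pi/2$ in every channel. No interaction at the impurity can give a larger lowest dimension than this unitary limit.

As a check, a complex channel with phase shift $|\delta|\le\pi/2$ has $G=\cosh(\delta\tau/\pi)/[2\sinh(\tau/2)]$. Each of its two Majorana components then has $y=\delta^2/4\pi^2$, in agreement with Refs. [1,2].

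We turn to the edge exponent. Let $\epsilon_j$ be the lowest energy in the support of $\mu_j$. The lowest operator in $\psi_j\times O$ then has dimension $x+\epsilon_j$. We will show that

$$\epsilon_j+8x_j\le\frac12,\tag{2.3}$$

and we drop the index $j$ during the proof.

If $\epsilon=0$ there is nothing more to prove. If $\epsilon\ge1/2$, apply Eq. (1.9) to $\cos^2\pi E/(\frac14-E^2)$. Its integral is zero, since it vanishes at all half-integers, and it is non-positive on the support of $\nu$. So $\nu$ is supported on the half-integers. Then $m=\pi\tanh\pi\omega$, which gives $y=0$ and $\epsilon=1/2$.

For $0<\epsilon<1/2$, put

$$\gamma=\epsilon\tan\pi\epsilon,\qquad K(E)=\frac{(E\sin\pi E-\gamma\cos\pi E)^2}{\epsilon^2-E^2}.$$

The function $K$ is entire, has type $2\pi$, is bounded on the real axis, and is non-positive on the support of $\nu$. At $E=i\omega$ it is positive:

$$K(i\omega)=\frac{e^{2\pi\omega}\left[\gamma+\omega+(\gamma-\omega)e^{-2\pi\omega}\right]^2}{4(\epsilon^2+\omega^2)}.$$

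Equation (1.9) therefore gives

$$m(\omega)\le\int\frac{\omega}{E^2+\omega^2}\left[1-\frac{K(E)}{K(i\omega)}\right]dE.\tag{2.4}$$

To evaluate the integral, write the numerator of $K$ as $\frac12(\gamma^2+E^2)+\frac12\mathrm{Re}[(\gamma+iE)^2e^{2\pi iE}]$ and close the contour in the upper half-plane. The contributions from $E=\pm\epsilon$ cancel, because $(\gamma\pm i\epsilon)^2e^{\pm2\pi i\epsilon}=-(\gamma^2+\epsilon^2)$. The pole at $i\omega$ gives

$$\int\frac{\omega K(E)\,dE}{E^2+\omega^2}=\frac{\pi(\gamma-\omega)\left[\gamma+\omega+(\gamma-\omega)e^{-2\pi\omega}\right]}{2(\epsilon^2+\omega^2)}.$$

Thus $m\le\pi(1-s)/(1+s)$ with $s=e^{-2\pi\omega}(\gamma-\omega)/(\gamma+\omega)$. In terms of $\rho$,

$$\rho(\omega)\le\frac{\omega\tanh\pi\omega}{\gamma+\omega\tanh\pi\omega}.\tag{2.5}$$

Now $16y$ is the average of $\rho$ with the decreasing probability density $P(\omega)=16\omega/\sinh2\pi\omega$. We must show that $16y\le1-2\epsilon$.

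Suppose first that $\epsilon\ge1/4$. The average of $\omega\tanh\pi\omega$ is $8\int_0^\infty\omega^2\,\mathrm{sech}^2\pi\omega\,d\omega=2/3\pi$. Jensen's inequality gives $16y\le(1+3\pi\gamma/2)^{-1}$. This is below $1-2\epsilon$ provided that $(1-2\epsilon)\tan\pi\epsilon>4/3\pi$. The condition holds, because its left side increases with $\epsilon$ and equals $1/2$ at $\epsilon=1/4$.

Suppose next that $\epsilon\le1/4$. Using $\gamma\ge\pi\epsilon^2$ and $\tanh\pi\omega\le\pi\omega$ in Eq. (2.5), we get $1-\rho\ge\epsilon^2/(\epsilon^2+\omega^2)$. Since $P$ is decreasing,

$$\frac{1-16y}{\epsilon}\ge\int_0^\infty\frac{P(\epsilon z)\,dz}{1+z^2}\ge4\int_0^\infty\frac{z\,dz}{(1+z^2)\sinh(\pi z/2)}=4\left(\frac\pi2-1\right)>2.$$

This completes the proof of Eq. (2.3).

Choosing a channel with $x_j\ge x/N$ gives Eq. (1.3). Equality holds both without scattering and in the unitary limit, so no linear inequality between the two dimensions can be stronger. In terms of the edge exponent,

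$$\alpha\ge\left(\frac{16}N-2\right)x.\tag{2.6}$$

With fewer than four complex channels, every impurity with $x>0$ therefore has a divergent threshold. With four, it has at least a step. The number four is optimal, since the unitary limit has $\alpha=1-N/8$. The threshold in question is the more singular of those created by $b\psi^\dagger$ and $b\psi$, which have the same exponent if there is particle-hole symmetry.

## III. Arbitrary impurities in a Luttinger liquid

Subsection A treats general boundary conditions and separates the effect of forward scattering. Subsection B obtains the stronger bound for a barrier. Subsection C includes spin. Unequal velocities are removed by rescaling $r$ separately for each boson.

### A. Forward scattering

Let $|O\rangle$ be a ground state, and let $\mu$ be the measure (1.6) for $J_a$. Call its weight at zero energy $q_a$. Define an even measure on $E\ne0$ by $d\nu_+(E)=d\mu(|E|)/|E|$.

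Equation (1.7) fixes the derivative of the Fourier transform of $\nu_+$. That transform must then equal $2\pi\delta(u)-C_a$ for $|u|<2\pi$, with $C_a$ a real constant. So $\nu=\nu_++C_a\delta_0$ is admissible.

The operator product expansion now reads

$$\int e^{-E\tau}d\mu=\frac1{\tau^2}+2\left(x_a-\frac1{24}\right)+o(1),\qquad\sum_ax_a=x.$$

The left side is $q_a-G'(\tau)$, so Eq. (1.13) gives

$$x_a=\frac{q_a}2+\frac1{16}-y_a.\tag{3.1}$$

It follows that $x_a\le1/16$ whenever $q_a=0$ and $C_a\ge0$. We now show that both conditions hold when forward scattering cannot lower the energy.

Replace $J_a$ by $J_a+p(r)$, with $p$ smooth and supported inside the strip. The Hamiltonian becomes

$$H_p=H+\frac1{4\pi}\int_0^\pi\left(2pJ_a+p^2\right)dr.\tag{3.2}$$

A unitary transformation changes $p$ by any total derivative, so the spectrum depends only on $k=\int p\,dr/2\pi$. Moving the support of $p$ towards $r=0$ shows that $H_p$ describes $B$ with an added phase shift. A left-moving field of charge $Q$ and dimension $Q^2/2$ acquires the phase $e^{2\pi ikQ}$.

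Doing this for all left and right currents gives a lowest dimension $x(\mathbf k)$, with $\mathbf k\in\mathbb R^{2M}$. It is continuous, being a quadratic function plus an infimum of affine functions. It is periodic under the lattice $\Lambda$ of shifts that act trivially on every bulk field. It therefore has a minimum at some $\mathbf k_*$ with $|\mathbf k_*|\le R_\Lambda$, the covering radius of $\Lambda$.

Consider the boundary condition at this minimum, and perturb it by Eq. (3.2). The matrix of $J_a$ between ground states must vanish, since otherwise one sign of $k$ would lower the energy at first order. Hence $q_a=0$.

For the second order, put $\hat p(E)=\int p\,e^{iEr}dr/2\pi$. The usual perturbative trial state shifts the energy by

$$\frac1{4\pi}\int p^2dr-\frac12\int|\hat p|^2d\nu_+=\frac12C_ak^2.\tag{3.3}$$

Here we have used Eq. (1.9) and Parseval's identity. At a minimum, $C_a\ge0$. Consequently

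$$\min_{\mathbf k}x(\mathbf k)\le\frac M{16}.\tag{3.4}$$

Finally, use the ground state at $\mathbf k_*$ as a trial state at $\mathbf k=0$. The term linear in $p$ has zero expectation value. The infimum of $\int p^2dr/4\pi$ at fixed $k$ is $k^2$. Therefore

$$x(0)\le x(\mathbf k_*)+|\mathbf k_*|^2,\tag{3.5}$$

which proves Eq. (1.4). This argument allows any junction of wires, including one with magnetic flux or internal degrees of freedom.

### B. Back scattering

For a potential barrier, forward scattering acts on the parity even bosons and back scattering on the odd ones. Their contributions to the dimension add [2]. After folding, the odd bosons are $M$ fields $\phi^a$ on $r\ge0$, and the clean wire corresponds to Neumann conditions. We normalize them so that, on the boundary,

$$\langle\phi^a(\tau)\phi^{a}(\tau')\rangle_0=-4\ln|\tau-\tau'|,\qquad T=-\frac18\sum_a:\!(\partial_\tau\phi^a)^2\!:.$$

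The core hole is present during the imaginary time interval $I=[-t,t]$. It multiplies the path integral by

$$\exp\left[\sum_\beta V_\beta\int_I\cos\big(\mathbf q_\beta\cdot\boldsymbol\phi(\tau)\big)\,d\tau\right],\qquad V_\beta\ge0.\tag{3.6}$$

As an ultraviolet cut-off, we smear the fields in the cosines over a short time window, which is included in $I$.

Decompose the free field as $\phi=\phi_D+\phi_h$. Here $\phi_D$ vanishes on $I$, and $\phi_h$ is the harmonic extension of the values on $I$. Both obey Neumann conditions on the rest of the boundary. The two parts are independent, and the weight (3.6) involves only $\phi_h$. At a boundary point $s>t$ we therefore have exactly

$$\langle T(s)\rangle_I=\frac18\sum_a\left[\langle(\partial_s\phi_h^a)^2\rangle_0-\langle(\partial_s\phi_h^a)^2\rangle_I\right].\tag{3.7}$$

If $\phi(t\cos\theta)=\sum_n\xi_n\cos n\theta$, then $\phi_h(s)=\sum_n\xi_nw^{-n}$, where $s=t(w+w^{-1})/2$ and $w>1$. For $s\gg t$ the leading term is $\partial_s\phi_h=-\xi_1t/2s^2$. The expansion

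$$-4\ln|\cos\theta-\cos\theta'|=4\ln2+8\sum_{n\ge1}\frac{\cos n\theta\cos n\theta'}n$$

shows that $\langle\xi_1^2\rangle_0=8$.

When $t$ is large, the conformal Ward identity gives $\langle T(s)\rangle_I=4t^2x_{\rm back}/(s^2-t^2)^2$. Comparing the coefficients of $s^{-4}$, we find

$$x_{\rm back}=\frac1{16}\sum_a\left[1-\frac18\lim_{t\to\infty}\langle(\xi_1^a)^2\rangle_I\right].\tag{3.8}$$

So far we have used only that the weight is positive. Thus $x_{\rm back}\le M/16$ for every real barrier potential, whatever the signs of its harmonics.

For $V_\beta\ge0$ we can also use an inequality of Ginibre, in the sine-Gordon form given by Fröhlich and Park [14]. It states that the mean square of any linear functional $\xi$ of $\boldsymbol\phi$ decreases when any coupling $V_\beta(\tau)$ is increased.

We recall the proof. Introduce a small mass, to be removed at the end. Write two independent copies of the field as $\mathbf u\pm\mathbf v$, so that $\mathbf u$ and $\mathbf v$ are independent Gaussian fields with the same law. The derivative of $\langle\xi^2\rangle$ with respect to $V_\beta(\tau)$ is a negative multiple of the Gaussian average of

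$$\xi(\mathbf u)\sin\big(\mathbf q_\beta\!\cdot\!\mathbf u(\tau)\big)\;\xi(\mathbf v)\sin\big(\mathbf q_\beta\!\cdot\!\mathbf v(\tau)\big)\;\exp\left[2\sum_{\beta'}\int V_{\beta'}\cos(\mathbf q_{\beta'}\!\cdot\!\mathbf u)\cos(\mathbf q_{\beta'}\!\cdot\!\mathbf v)\,d\tau'\right].$$

Expanding the exponential turns this average into a sum of squares with non-negative coefficients, as required.

We now compare three situations: no barrier, a barrier during $I$, and a barrier at all times. The inequality gives

$$8\ge\langle(\xi_1^a)^2\rangle_I\ge\langle(\xi_1^a)^2\rangle_{\mathbb R}.\tag{3.9}$$

With the barrier present at all times, the propagator of $\phi^a$ is $4\pi\mathcal T_a(\omega)/|\omega|$, with $0\le\mathcal T_a(\omega)\le1$. By the Kubo formula [7], $\mathcal T_a=\mathcal T_a(0^+)$ is the d.c. conductance of mode $a$ divided by its value without the barrier.

The variable $\xi_1$ samples frequencies of order $1/t$. By dominated convergence, the right side of Eq. (3.9) tends to $8\mathcal T_a$. Substitution in Eq. (3.8) proves Eq. (1.5).

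As a check, non-interacting spinless electrons have $\mathcal T=\cos^2\delta$ and $x_{\rm back}=\delta^2/4\pi^2$, with $0\le\delta\le\pi/2$. Equation (1.5) becomes $2\delta/\pi\le\sin\delta$, which holds with equality at both ends.

### C. Including spin

With spin there are two odd bosons. In the notation of Ref. [2], the back scattering term is proportional to

$$V_b\cos(\sqrt2\phi_{c,o}/R_c)\cos(\sqrt2\phi_{s,o}/R_s).$$

This is a sum of two cosines of equal amplitude, and a shift of $\phi_{c,o}$ fixes their sign. It is therefore of the form (3.6) for all $V_b$, $R_c$ and $R_s$. Adding the forward scattering contribution of Ref. [2], we obtain at every fixed point of this model

$$x_b=\frac{V_f^2}{4\pi^3R_c^2}+x_{\rm back},\qquad 0\le x_{\rm back}\le\frac{2-\mathcal T_c-\mathcal T_s}{16}.\tag{3.10}$$

In the four stable phases each $\mathcal T$ is $0$ or $1$. The values $0$, $1/16$, $1/16$ and $1/8$ found in Ref. [2] all saturate the upper bound.

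Equation (3.10) also holds at the finite reflectance critical points reached by tuning $V_b$. There it gives $x_{\rm back}<1/8$, with a margin fixed by the measured conductances.

The lower bound is also strict at these points. By Eqs. (3.1) and (1.12), $x_{\rm back}=0$ would require $J_a(u+2\pi)|O\rangle=J_a(u)|O\rangle$ for both modes. The currents entering and leaving the barrier would then coincide, which is perfect transmission.

On the line $R_cR_s=1/2\pi$, the duality between weak and strong barriers exchanges $\mathcal T_c$ and $1-\mathcal T_s$ [7,8]. If the critical point on this line is unique, as is usually assumed, then $\mathcal T_c+\mathcal T_s=1$. In that case $x_{\rm back}\le1/16$ along the whole line of critical points.

We can also bound the X-ray operator. The odd factor of the electron field changes the Bloch momentum of $\boldsymbol\phi$ in the periodic potential. This is a particular shift $\mathbf k$ of the kind considered in subsection A.

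Such a shift multiplies a positive path integral weight by a phase, so it cannot lower the ground state energy. The trial state used in Eq. (3.5) shows that it raises the energy by at most $|\mathbf k|^2$. Without a barrier that trial state is exact, so $|\mathbf k|^2$ is the free dimension of the odd factor. The lowest operator with the quantum numbers of $b^\dagger\psi$ therefore obeys

$$0\le x_{b^\dagger\psi}-\frac1{4\pi}\left[\left(\frac{V_f}{\pi R_c}+\pi R_c\right)^2+(\pi R_s)^2\right]-x_{\rm back}\le\frac1{16\pi}\left(\frac1{R_c^2}+\frac1{R_s^2}\right).\tag{3.11}$$

Perfect reflection attains the lower limit and perfect transmission the upper one. At the finite reflectance points these are bounds only; the exact exponents remain undetermined.

## IV. Kondo impurities

A host with $k$ channels and spin has $N=4k$. For any impurity coupled to it, Eqs. (1.2) and (1.3) give

$$x_b\le\frac k4,\qquad x_{b\psi}\le\frac12+\left(1-\frac2k\right)x_b,\tag{4.1}$$

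where $b$ creates the lowest state. No symmetry of the impurity is needed. The initial state may itself be at a Kondo fixed point.

The solved models provide a test. Fusion with spin $s\le k/2$ gives the dimension $s(s+1)/(k+2)$ [2,15]. It reaches $k/4$ precisely at exact screening, $s=k/2$.

For $s=1/2$, the results of Ref. [2] are $x_b=3/[4(k+2)]$ and a singlet X-ray dimension $(2k+1)/[4(k+2)]$. The left side of Eq. (2.3) is then

$$\frac12-\frac{3(k-1)}{2k(k+2)}.$$

The inequality is saturated for $k=1$ and is strict at every overscreened fixed point.

For $k=2$, Eq. (4.1) reads $x_b\le1/2$ and $x_{b\psi}\le1/2$. This covers every fixed point of the two-impurity and two-channel models, including anisotropic and multilevel versions.

## V. Finite size energies on the lattice

The right side of Eq. (1.1) can be bounded without assuming that a conformal limit exists. Consider

$$H_L=\frac i2\sum_{j=1}^N\sum_{n=1}^{L-1}\gamma^j_n\gamma^j_{n+1}+V,\qquad\{\gamma_n^j,\gamma_{n'}^{j'}\}=2\delta_{jj'}\delta_{nn'}.\tag{5.1}$$

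Here $V$ is any Hermitian operator of even fermion parity, built from the $\gamma_1^j$ and a finite dimensional impurity. For even $N$ this is a half-filled tight-binding band of $N/2$ flavours. The class includes the Kondo and Anderson models at all couplings. For potential scattering, the finite size energy was analysed in Ref. [16].

Let $E(L)$ be the lowest eigenvalue of $H_L$. Let $e(L)=-\sum_{n\le L/2}\cos[\pi n/(L+1)]$ be that of one free chain. We will prove that, for every even $L\ge2$,

$$N\left[e(L+1)-e(L-1)\right]\le E(L+2)-E(L)\le N\left[e(L+2)-e(L)\right].\tag{5.2}$$

Take $L+2$ sites, and multiply the bond between sites $L$ and $L+1$ by $\lambda\in[0,1]$. The ground state energy $\mathcal E(\lambda)$ is concave and runs from $E(L)-N/2$ to $E(L+2)$. For almost every $\lambda$,

$$\mathcal E'(\lambda)=\frac12\sum_j\langle i\gamma_L^j\gamma_{L+1}^j\rangle,$$

where the average is taken in a ground state $|0\rangle$. We fix one flavour $j$.

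On Hermitian operators, $(X,Y)=\frac12\langle\{X,Y\}\rangle$ is a real inner product after null vectors are divided out. The map $DX=i[H,X]$ is antisymmetric for it. The $\gamma_n$ are orthonormal, and $D$ acts on them as a tridiagonal matrix, except that $D\gamma_1=\gamma_2+Y$ with $Y=i[V,\gamma_1]$.

The operator $Y$ anticommutes with $\gamma_n$ for $n\ge2$. It is orthogonal to $\gamma_1$ because $D$ is antisymmetric. Let $D_\perp$ be the compression of $D$ to the orthogonal complement of the $\gamma_n$. Successive elimination then gives a continued fraction of Mori's type [17]:

$$g(\omega)\equiv\big(\gamma_{L+2},(\omega-D)^{-1}\gamma_{L+2}\big)=\cfrac1{\omega+\cfrac1{\omega+\cfrac{\lambda^2}{\omega+\cdots+\cfrac1{\omega+\Sigma(\omega)}}}}.\tag{5.3}$$

It has $L+2$ levels. All dependence on the impurity enters through

$$\Sigma=\big(Y,(\omega-D_\perp)^{-1}Y\big)=\omega\,\|(\omega-D_\perp)^{-1}Y\|^2\ge0.$$

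Since $L+2$ is even, $g$ increases with $\Sigma$. It thus lies between its value for the free chain, where $\Sigma=0$, and its value for the free chain with site 1 removed, where $\Sigma=\infty$.

Let $\mu$ be the probability distribution of the excitation energy $E\ge0$ in the state $\gamma_{L+2}|0\rangle$. Then $g=\int\omega\,d\mu/(E^2+\omega^2)$. The equations of motion give

$$\gamma_{L+1}=-D\gamma_{L+2},\qquad\lambda\gamma_L=(1+D^2)\gamma_{L+2}.$$

The first of these implies $\int E^2d\mu=1$. Using both, together with $E=\frac2\pi\int_0^\infty E^2d\omega/(E^2+\omega^2)$, we find

$$\lambda\langle i\gamma_L\gamma_{L+1}\rangle=\int E(1-E^2)\,d\mu=\frac2\pi\int_0^\infty\left[\omega^2-\omega(1+\omega^2)g(\omega)\right]d\omega.\tag{5.4}$$

The integrand decreases with $g$. So $\mathcal E'(\lambda)$ lies between its values for the two free chains. Integrating over $\lambda$ proves Eq. (5.2).

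Now write $e(L)=\frac12-(L+1)/\pi+d(L)$. For even $L$,

$$d(L)=\frac{L+1}\pi-\frac1{2\sin[\pi/(2L+2)]},\qquad d(L-1)=\frac L\pi-\frac12\cot\frac\pi{2L}.$$

These behave as $-\pi/24L$ and $\pi/12L$ respectively. Summing Eq. (5.2) from $L$ to infinity shows that $E(L)+N(L+1)/\pi$ has a limit $f$ along even $L$. It also shows that, at every even length,

$$N\,d(L)\le E(L)+\frac{N(L+1)}\pi-f\le N\,d(L-1).\tag{5.5}$$

The Fermi velocity is 2. Equation (1.1) therefore identifies the middle expression with $(2\pi/L)(x_L-N/48)$, where $x_L$ is the effective dimension at length $L$. We conclude that

$$-O(N/L)\le x_L\le\frac N{16}+O(N/L),$$

with errors that are uniform in $V$.

Both limits are reached as $L\to\infty$: the lower one by $V=0$, and the upper one by adding a site to the chain. Since the errors do not depend on $V$, the bound holds throughout any crossover between fixed points, as well as at the fixed points themselves.

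## References

1. P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967); P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969); K. D. Schotte and U. Schotte, Phys. Rev. **182**, 479 (1969).
2. I. Affleck and A. W. W. Ludwig, J. Phys. A **27**, 5375 (1994).
3. J. L. Cardy, Nucl. Phys. B **324**, 581 (1989).
4. A. O. Gogolin, Phys. Rev. Lett. **71**, 2995 (1993); N. V. Prokof'ev, Phys. Rev. B **49**, 2148 (1994); C. L. Kane, K. A. Matveev and L. I. Glazman, Phys. Rev. B **49**, 2253 (1994).
5. A. Komnik, R. Egger and A. O. Gogolin, cond-mat/9702238; A. Furusaki, cond-mat/9702195.
6. J. J. Hopfield, Comments Solid State Phys. **2**, 40 (1969); W. Münder, A. Weichselbaum, M. Goldstein, Y. Gefen and J. von Delft, arXiv:1108.5539.
7. C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).
8. H. Yi and C. L. Kane, Phys. Rev. B **57**, R5579 (1998); I. Affleck, M. Oshikawa and H. Saleur, Nucl. Phys. B **594**, 535 (2001); J. C. Y. Teo and C. L. Kane, arXiv:0904.3109.
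9. Y. Furuta, W. Harada, Y. Kusuki and Y. Tang, arXiv:2611.08582.
10. Y. Furuta, Y. Kusuki, T. Onagi and Y. Tang, arXiv:2611.27002.
11. J. D. Vaaler, Bull. Amer. Math. Soc. **12**, 183 (1985).
12. B. Mukhametzhanov and S. Pal, SciPost Phys. **8**, 088 (2020).
13. M.-T. Jaekel and S. Reynaud, J. Phys. I (France) **1**, 1395 (1991); C. Henkel and K. Joulain, Europhys. Lett. **72**, 929 (2005).
14. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).
15. I. Affleck and A. W. W. Ludwig, Nucl. Phys. B **360**, 641 (1991).
16. A. M. Zagoskin and I. Affleck, cond-mat/9704248; M. Gebert, arXiv:1406.3739; P. Otte and W. Spitzer, arXiv:1801.00144.
17. H. Mori, Prog. Theor. Phys. **34**, 399 (1965).
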